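\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Co}{\mathcal{C}}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}

\title{Explosion and transit times in arbitrary weighted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give the edges of a locally finite rooted tree independent non-negative weights, and let $m_n$ be the least weight of a path from the root to generation $n$. We find a necessary and sufficient condition for $m_n$ to stay bounded (explosion), valid for every tree and all weight distributions. For a spherically symmetric tree with any branching function, the condition is the convergence of a series whose terms come from an explicit recursion along a single path. This gives the criterion for arbitrary distributions asked for by Pemantle and Peres. For a general tree, the same test is applied along the typical ray of a flow. If there is no explosion and the weights are i.i.d.\ with finite variance, the same recursion determines $m_n$ up to a factor $1+o(1)$, almost surely.

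These results come from one estimate. On every finite tree, the distribution function of the transit time agrees with the survival probability of a suitable Bernoulli percolation, up to a factor $1+\eps$ in time and a factor depending only on $\eps$ in probability. As applications we obtain closed-form tests, and new growth laws on critical trees.
\end{abstract}

\maketitle

\section{Introduction}

Consider an infinite, locally finite rooted tree $T$ whose edges carry independent non-negative random weights. Write $m_n(T)$ for the least weight of a path joining the root to the $n$th generation. This is the \emph{transit time} to generation $n$ in first-passage percolation. It increases with $n$, and by Kolmogorov's zero-one law it is either almost surely bounded or almost surely unbounded. In the first case $T$ is called \emph{explosive}. We study two questions: is $T$ explosive, and if it is not, how fast does $m_n(T)$ grow?

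On regular and Galton--Watson trees, the limit of $m_n/n$ was found by Hammersley~\cite{Ham}, Kingman~\cite{Kin} and Biggins~\cite{Big}. Bramson~\cite{Bra} treated the case in which the edges of weight zero form a critical branching process. He found growth of order $\log\log n$, together with a test for explosion; see also~\cite{DH}. For explosion in branching processes with heavy tails or general reproduction, see~\cite{ADGO13,Kom,AKMS}. For weights whose law changes slowly with the generation, see~\cite{FZ,Mal}.

Less is known for a deterministic tree with no self-similarity. Lyons and Pemantle~\cite{LP} and Benjamini and Peres~\cite{BP} studied linear rates of growth, which do not separate explosion from sublinear growth. For exponential weights, the mean transit time is at least the effective resistance~\cite{LPP}. Pemantle and Peres~\cite{PP} settled the explosion problem on spherically symmetric trees when the weight distribution satisfies $G(t)\sim ct^\alpha$ at $0$. They asked for a criterion valid for arbitrary $G$, and remarked that on arbitrary trees it is hard to avoid leaving a critical case open. For a non-decreasing branching function $f$ they proposed the test $\sum_n G^{-1}(1/f(n))<\infty$. Amini, Devroye, Griffiths and Olver~\cite{ADGO}, whose paper is our starting point, proved this test under a two-sided regularity condition on $G$. They also showed that it can fail in either direction without that condition.

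Our aim is to remove the assumptions on both the tree and the weights. The basic result, proved in Section~\ref{sec:finite}, is a two-sided estimate for the law of the transit time in a finite tree. It has two main consequences:

\noindent $-$ a necessary and sufficient condition for explosion, with no critical case left over (Section~\ref{sec:explosion});

\noindent $-$ a strong law for $m_n(T)$ on every non-explosive tree (Section~\ref{sec:growth}).

In Section~\ref{sec:closed} we put these results into closed form in several cases. We now fix notation and state the theorems.

\subsection*{Basic definitions and notation}
The root is $o$, the generation of $v$ is $|v|$, and its parent is $v^-$. We write $u\le v$ if $u$ lies on the path from $o$ to $v$, and $u\wedge v$ for the last common ancestor. An edge is named after its endpoint further from the root. The weights $w_v\in[0,\infty)$ are independent, and they need not have the same law unless we say so. For a function $y$ on edges we put $y(u,v]=\sum_{u<z\le v}y_z$.

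If $T$ is finite, $\partial T$ is its set of leaves and $m(T)=\min_{\xi\in\partial T}w(o,\xi]$. If $T$ is infinite, $\partial T$ is its set of rays, and $T^{(n)}$ is the union of the paths from $o$ to generation $n$, so that $m_n(T)=m(T^{(n)})$. In both cases we view $\xi\in\partial T$ as a path $\xi_0=o,\xi_1,\dots$. A \emph{flow} is a probability measure $\theta$ on $\partial T$, and $\theta(v)$ is the mass of the paths through $v$. Vertices with $\theta(v)=0$ are ignored, and $0/0=0$.

The spherically symmetric tree $T_f$ has $f(n)\ge1$ children at each vertex of generation $n$. Its generation sizes are $F(n)=f(0)\cdots f(n-1)$. Its weights are always taken to be i.i.d., with distribution function $G$. We set $G^{-1}(u)=\inf\{t\in[0,1]:G(t)\ge u\}$, with $\inf\emptyset=1$.

\begin{definition}
An \emph{allowance} is a deterministic function $x$ from the edges to $[0,\infty)$. Its \emph{backlog} is defined by
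\[
Z_o=0,\qquad Z_v=(Z_{v^-}+w_v-x_v)^+ ,
\]
and we put
\[
\pi_x(v)=\Pr(Z_v=0)=\Pr\bigl(w(u,v]\le x(u,v]\ \text{ for all }u\le v\bigr).
\]
\end{definition}

One may picture a traveller who incurs a debt $w_v$ on the edge $v$ and may then repay up to $x_v$, any unused allowance being lost. This is Lindley's recursion~\cite{Lin}. Note that $\pi_x(v)$ involves the weights on one path only. Along a fixed path we write $w_n,x_n,Z_n$ and $\pi_n=\pi_n(x)$.

\subsection{The transit time of a finite tree}
Let $\kappa_x(v)=\max_{u\le v}1/\pi_x(u)$. The \emph{cost} and the \emph{energy} of a flow $\theta$ and an allowance $x$ are
\[
\Co(\theta,x)=\sum_{v\ne o}\theta(v)x_v,\qquad
\En(\theta,x)=\iint\kappa_x(\xi\wedge\eta)\,d\theta(\xi)\,d\theta(\eta).
\]
For a ray $\xi$ we read $\kappa_x(\xi\wedge\xi)$ as $\sup_n\kappa_x(\xi_n)$. For a finite tree, let $\Capa(t)$ be the supremum of $1/\En(\theta,x)$ over the pairs such that $x(o,\xi]\le t$ whenever $\theta(\xi)>0$.

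\begin{theorem}\label{thm:cap}
For every finite tree with independent weights, every $t\ge0$ and every $\eps\in(0,1)$,
\[
\Capa(t)\ \le\ \Pr\bigl(m(T)\le t\bigr)\ \le\ \frac{64}{\eps^{6}}\,\Capa\Bigl(\frac{t}{(1-\eps)^3}\Bigr).
\]
\end{theorem}

Keep each edge $v$ independently with probability $\kappa_x(v^-)/\kappa_x(v)$. By a theorem of Lyons~\cite{Lyo}, the probability that this percolation joins $o$ to a given set of leaves is within a factor $2$ of the largest value of $1/\En(\theta,x)$ among flows carried by that set. Theorem~\ref{thm:cap} therefore reduces first-passage percolation on a tree to Bernoulli percolation. For $t=0$ it is Lyons's theorem, with a worse constant.

Capacity estimates for random labellings of symmetric trees go back to Evans~\cite{Ev} and Lyons~\cite{Lyo}; see also~\cite{PP95}. Those capacities involve measures on sequences of labels. Here the tree is arbitrary, and one deterministic number per edge suffices.

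\subsection{Explosion in infinite trees}
The allowance can be chosen by a fixed rule.

\begin{definition}\label{def:bal}
Let $w_1,w_2,\dots$ be the weights along a finite or infinite path, and let $\sigma_1,\sigma_2,\dots$ be non-negative numbers. The \emph{balanced allowance} is given by $Z_0=0$ and
\[
x_n=\min\bigl\{x\ge0:\ x\,\Pr(Z_{n-1}+w_n\le x)\ge\sigma_n\bigr\},\qquad Z_n=(Z_{n-1}+w_n-x_n)^+ .
\]
\end{definition}

The minimum exists by right-continuity, and $\sigma_n\le x_n\pi_n$. The rule sets the allowance against the energy term $\sigma_n/\pi_n$. Balancing two costs in this way is a familiar device in online algorithms; see for instance~\cite{LPRS}.

\begin{theorem}\label{thm:sym}
Let $G$ be any distribution and let $f$ be any branching function with $F(n)\to\infty$. Let $(x_n)$ be the balanced allowance for
\[
\sigma_n=\frac1{F(n)}-\frac1{F(n+1)} .
\]
Then $T_f$ is explosive if and only if $\sum_n x_n<\infty$.
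\end{theorem}

For a flow $\theta$ on an arbitrary tree and a path $\xi\in\partial T$, put
\[
\sigma_n(\xi)=\theta(\xi_n)-\theta(\xi_{n+1}).
\]
If $T$ is finite and $\xi_n$ is a leaf, the second term is $0$. Let $s_\theta(\xi)$ be the sum of the balanced allowance for these numbers and the weights along $\xi$.

\begin{theorem}\label{thm:gen}
An infinite, locally finite tree with independent weights is explosive if and only if at least one of the following holds.
\begin{enumerate}[(i)]
\item Some fixed ray has finite weight almost surely.
\item There is a flow $\theta$ without atoms such that $s_\theta(\xi)<\infty$ for $\theta$-almost every $\xi$.
\end{enumerate}
\end{theorem}

For i.i.d.\ weights, (i) occurs only if all weights vanish. Condition (ii) then says that along its typical ray the flow looks like an explosive spherically symmetric tree, with generation sizes $1/\theta(\xi_n)$. A choice of flow remains in the criterion, as it does in Lyons's criterion for percolation.

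\subsection{Growth of the transit times}
Define
\[
\tau_n=\inf\Bigl\{\int s_\theta\,d\theta\ :\ \theta\text{ a flow on }T^{(n)}\Bigr\}.
\]

\begin{theorem}\label{thm:lln}
Suppose that $T$ is not explosive, and that for some $b$ we have $\E w_v^2\le b\,\E w_v<\infty$ for all $v$. Then
\[
\frac{m_n(T)}{\tau_n}\longrightarrow1\qquad\text{almost surely.}
\]
If $T=T_f$, then $\tau_n$ may be replaced by the value $s_n$ of the integral at the uniform flow. If also $f\ge2$, it may be replaced by the partial sum $x_1+\dots+x_n$ of the series in Theorem~\ref{thm:sym}.
\end{theorem}

The hypothesis on the weights holds whenever they are i.i.d.\ with finite variance. Nothing is assumed about the rate of growth, which may be linear or arbitrarily slow.

\subsection{Closed forms}
Following~\cite{ADGO}, call $G$ \emph{controlled near $0$} if, for some $c>1$, the ratio $G(ct)/G(t)$ stays in a compact subset of $(1,\infty)$ as $t\downarrow0$. For a non-decreasing sequence $F$ with $F(0)=1$, let $\log\tilde F$ be the greatest convex minorant of $\log F$, and put $\tilde f(n)=\tilde F(n)/\tilde F(n-1)$. This regularization is taken from~\cite{PP}. We write $\tilde f_\xi$ when $F(n)=1/\theta(\xi_n)$. The next result extends the explosion tests of~\cite{PP} and~\cite{ADGO} to all trees.

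\begin{theorem}\label{thm:controlled}
Let the weights be i.i.d., with $G$ controlled near $0$. Then $T$ is explosive if and only if there is a flow $\theta$ such that $\sum_nG^{-1}(1/\tilde f_\xi(n))<\infty$ for $\theta$-almost every $\xi$. For $T=T_f$ it is enough to test the uniform flow.
\end{theorem}

Critical trees behave quite differently. Let $p=G(0)\in(0,1)$ and
\[
R(n)=\sum_{i=1}^n\frac1{p^iF(i)} .
\]
By~\cite{Lyo}, the edges of weight zero percolate in $T_f$ exactly when $R$ is bounded.

\begin{theorem}\label{thm:critical}
Suppose that $R(n)$ tends to infinity, at most polynomially fast. Put $h(0)=2$ and $h(k+1)=\min\{n\ge h(k)^2:R(n)\ge h(k)\}$. Then $T_f$ is explosive if and only if
\[
\sum_k G^{-1}\bigl(p+1/h(k)\bigr)<\infty .
\]
\end{theorem}

For example, let $p^nF(n)\asymp n^a$. If $a<1$, then $h$ is doubly exponential, as in Bramson's test, which corresponds to $a=0$. If $a=1$, then $h$ is a tower function. If $a>1$, the tree is explosive. The exponent $a$ also appears in the leading constant of the transit time.

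\begin{theorem}\label{thm:loglog}
Let the weights equal $0$ with probability $p\in(0,1)$ and $1$ otherwise, and let $p^nF(n)\asymp n^a$ with $a<1$. Then, almost surely,
\[
\frac{m_n(T_f)}{\log\log n}\longrightarrow\frac1{\log\beta},\qquad\text{where }\ \beta=\frac{2-a}{1-a}.
\]
\end{theorem}

\section{The transit time of a finite tree}\label{sec:finite}

In this section we prove Theorem~\ref{thm:cap}. Fix a vertex $\eta$ and an allowance on the path from $o$ to $\eta$. For $v\le\eta$ let
\[
A_\eta^v=\bigl\{w(u,\eta]\le x(u,\eta]\ \text{ for all $u$ with }v\le u\le\eta\bigr\},\qquad A_\eta=A^o_\eta=\{Z_\eta=0\}.
\]
The event $A_\eta^v$ depends only on the weights in $(v,\eta]$, and it grows as $v$ moves towards $\eta$. Moreover,
\begin{equation}\label{eq:glue}
\{Z_v=0\}\cap A^v_\eta\ \subseteq\ A_\eta ,
\end{equation}
and the two events on the left are independent. So if $\Pr(A_\eta)>0$, the ratio $K(v,\eta)=\Pr(A^v_\eta)/\Pr(A_\eta)$ is non-decreasing in $v$, and
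\begin{equation}\label{eq:K}
1\le K(v,\eta)\le 1/\pi_x(v).
\end{equation}

The lower bound is a second moment argument. For later use we allow each path its own allowance.

\begin{lemma}\label{lem:second}
Let $\theta$ be a flow on a finite or infinite tree, and let $U$ be a finite set of pairwise incomparable vertices. Give each $\eta\in U$ an allowance of total at most $t$ on the path from $o$ to $\eta$. Let $\pi^\eta_n$ be the corresponding probabilities, and put
\[
H(\eta)=\sum_{n=0}^{|\eta|-1}\frac{\theta(\eta_n)-\theta(\eta_{n+1})}{\pi_n^\eta}+\frac{\theta(\eta)}{\pi^\eta_{|\eta|}} .
\]
Then
\[
\Pr\Bigl(\min_{\eta\in U}w(o,\eta]\le t\Bigr)\ge\frac{\bigl(\sum_{\eta\in U}\theta(\eta)\bigr)^2}{\sum_{\eta\in U}\theta(\eta)H(\eta)} .
\]
\end{lemma}

\begin{proof}
We may assume that each $H(\eta)$ is finite, so that $\Pr(A_\eta)>0$. Let
\[
Y=\sum_{\eta\in U}\theta(\eta)\frac{\mathbf 1_{A_\eta}}{\Pr(A_\eta)} .
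\]
If $\xi,\eta\in U$ and $v=\xi\wedge\eta$, then $A_\xi$ and $A^v_\eta$ are independent. By~\eqref{eq:K},
\[
\Pr(A_\xi\cap A_\eta)\le\Pr(A_\xi)\Pr(A^v_\eta)\le\Pr(A_\xi)\Pr(A_\eta)/\pi^\eta_{|v|}.
\]
For $n<|\eta|$, the vertices $\xi\in U$ with $\xi\wedge\eta=\eta_n$ have total mass at most $\theta(\eta_n)-\theta(\eta_{n+1})$. Hence $\E Y^2\le\sum_\eta\theta(\eta)H(\eta)$. If $Y>0$, then some $\eta\in U$ has $w(o,\eta]\le t$. The lemma follows from $\Pr(Y>0)\ge(\E Y)^2/\E Y^2$.
\end{proof}

For the upper bound we have to produce a deterministic allowance from a path that was chosen after looking at the weights. The next lemma does this at almost no extra cost. It uses no independence.

\begin{lemma}\label{lem:quantile}
Under a probability measure $\Q$, let $\xi$ be a random leaf with law $\theta$, and let the edges of its path carry non-negative weights with $\E_\Q w(o,\xi]<\infty$. For each $\eps\in(0,1)$ there is an allowance $x$ such that
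\[
\Q(Z_v=0\mid\xi\ge v)\ge\eps\quad\text{for all }v,\qquad\text{and}\qquad
\Co(\theta,x)\le\frac{\E_\Q w(o,\xi]}{1-\eps}.
\]
\end{lemma}

\begin{proof}
Working away from the root, define
\[
x_v=\min\bigl\{s\ge0:\ \Q(Z_{v^-}+w_v\le s\mid\xi\ge v)\ge\eps\bigr\},
\]
and put $x_v=0$ if $\theta(v)=0$. The first assertion is immediate. Given $\xi\ge v$, we also have $Z_{v^-}+w_v\ge x_v$ with probability at least $1-\eps$. Thus the amount repaid at $v$,
\[
\min\{x_v,\,Z_{v^-}+w_v\}=Z_{v^-}+w_v-Z_v,
\]
has conditional mean at least $(1-\eps)x_v$. These amounts add up along $\xi$ to $w(o,\xi]-Z_\xi\le w(o,\xi]$. Taking expectations gives the second assertion.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{prop:main}
Let $T$ be finite, let $q=\Pr(m(T)\le t)>0$, and let $\eps\in(0,1)$. There are a flow $\theta$ and an allowance $x'$ with
\[
\Co(\theta,x')\le\frac t{(1-\eps)^2},\qquad\En(\theta,x')\le\frac{64}{\eps^4q}.
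\]
If $T$ is spherically symmetric and the weights are i.i.d., then $\theta$ is uniform and $x'$ depends only on the generation.
\end{proposition}

\begin{proof}
\emph{Step 1: a flow and a first allowance.} Order the children of each vertex uniformly at random, independently of everything else, and order the leaves lexicographically. On the event $E=\{m(T)\le t\}$, let $\xi$ be the first leaf with $w(o,\xi]\le t$. Let $\Q=\Pr(\,\cdot\mid E)$ and let $\theta$ be the law of $\xi$ under $\Q$. Lemma~\ref{lem:quantile} gives an allowance $x$ with $\Co(\theta,x)\le t/(1-\eps)$. From now on $Z$, $A_\eta^v$ and $K$ refer to this $x$. For each leaf $\eta$ in the support of $\theta$,
\begin{equation}\label{eq:diag}
\Pr(E,\ \xi=\eta,\ A_\eta)\ge\eps q\,\theta(\eta)>0 .
\end{equation}

\emph{Step 2: a bound on $K$.} We use a first-hit decomposition, in the manner of Benjamini, Pemantle and Peres~\cite{BPP}. For a child $c$ of $v$, let $z_c=\Q(\xi\ge c,\ Z_v=0)$, and let $c^*(v)$ be a child with the largest $z_c$. The $z_c$ add up to at least $\eps\theta(v)$. Hence
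\begin{equation}\label{eq:others}
\sum_{c\ne c'}z_c\ge\frac{\eps\,\theta(v)}2\qquad\text{for every child }c'\ne c^*(v).
\end{equation}

Let $c\ne c'$ be children of $v$, and let $\eta\ge c'$ be a leaf. Consider the event
\[
B=E\cap\{\xi\ge c\}\cap\{Z_v=0\}\cap\{c\text{ precedes }c'\}.
\]
It does not depend on the weight of $c'$ or of any edge below $c'$, so it is independent of $A^v_\eta$. If $\xi\ge c$ and $c'$ precedes $c$, then we still have $\xi\ge c$ after exchanging $c$ and $c'$ in the order. This exchange preserves the measure, so $\Pr(B)\ge qz_c/2$. By~\eqref{eq:glue},
\begin{equation}\label{eq:side}
\Pr(E,\ \xi\ge c,\ A_\eta)\ge\Pr(B\cap A^v_\eta)\ge\frac{qz_c}2\,\Pr(A^v_\eta).
\end{equation}

Now fix $\eta$ in the support of $\theta$. Let $V(\eta)$ be the set of $v<\eta$ at which the path to $\eta$ does not continue through $c^*(v)$. Split $E\cap A_\eta$ according to the edge by which $\xi$ leaves this path, if it leaves at all. By \eqref{eq:diag}, \eqref{eq:others} and \eqref{eq:side},
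\[
\Pr(A_\eta)\ge\eps q\,\theta(\eta)+\frac{\eps q}4\sum_{v\in V(\eta)}\theta(v)\Pr(A^v_\eta).
\]
Dividing by $\eps q\,\Pr(A_\eta)$ gives
\[
\theta(\eta)K(\eta,\eta)+\frac14\sum_{v\in V(\eta)}\theta(v)K(v,\eta)\le\frac1{\eps q}.
\]
For two leaves $\zeta,\eta$ in the support of $\theta$, set
\[
J(\zeta,\eta)=\min\{K(\zeta\wedge\eta,\zeta),\,K(\zeta\wedge\eta,\eta)\}.
\]
If $\zeta\ne\eta$, then $\zeta\wedge\eta$ belongs to $V(\zeta)$ or to $V(\eta)$. Therefore
\begin{equation}\label{eq:J}
\iint J\,d\theta\,d\theta\le\sum_\eta\theta(\eta)\Bigl[\theta(\eta)K(\eta,\eta)+2\sum_{v\in V(\eta)}\theta(v)K(v,\eta)\Bigr]\le\frac8{\eps q}.
\end{equation}

\emph{Step 3: a second allowance.} The kernel $J$ depends on the two paths below their branch point. To remove this dependence we apply Lemma~\ref{lem:quantile} again. Under a new measure $\Q'$, choose a leaf $\eta$ with law $\theta$, and give the weights on its path the law $\Pr(\,\cdot\mid A_\eta)$. Then $w(o,\eta]\le x(o,\eta]$, so $\E_{\Q'}w(o,\eta]\le t/(1-\eps)$. The lemma gives an allowance $x'$, with backlog $Z'$, such that $\Co(\theta,x')\le t/(1-\eps)^2$.

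For $\eta\ge v$, the event $\{Z'_v=0\}$ is independent of $A^v_\eta\supseteq A_\eta$. So
\[
\Pr(Z'_v=0\mid A_\eta)\le\min\{1,\ \pi_{x'}(v)K(v,\eta)\}.
\]
The left side has mean at least $\eps$ when $\eta$ has law $\theta(\,\cdot\mid\eta\ge v)$. It follows that $\pi_{x'}(v)>0$ and that
\begin{equation}\label{eq:fraction}
\theta\Bigl\{\eta\ge v:\ K(v,\eta)>\frac\eps{2\pi_{x'}(v)}\Bigr\}\ge\frac\eps2\,\theta(v).
\end{equation}

For $s>0$, let $\Pi_s$ be the set of minimal vertices $v$ with $1/\pi_{x'}(v)>s$. Two leaves satisfy $\kappa_{x'}(\zeta\wedge\eta)>s$ exactly when they descend from the same $v\in\Pi_s$. If in addition $K(v,\zeta)$ and $K(v,\eta)$ both exceed $\eps s/2$, then so does $J(\zeta,\eta)$, because $K$ is monotone. Hence \eqref{eq:fraction} gives
\[
(\theta\otimes\theta)\{\kappa_{x'}(\zeta\wedge\eta)>s\}=\sum_{v\in\Pi_s}\theta(v)^2\le\frac4{\eps^2}\,(\theta\otimes\theta)\{J>\eps s/2\}.
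\]
Integrating over $s$ and using \eqref{eq:J}, we obtain
\[
\En(\theta,x')\le\frac4{\eps^2}\cdot\frac2\eps\cdot\frac8{\eps q}=\frac{64}{\eps^4q}.
\]

In the symmetric case, each of $\Q$, $\theta$, $x$, $\Q'$ and $x'$ is invariant under the automorphisms of $T$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
For the lower bound, apply Lemma~\ref{lem:second} with $U$ the support of $\theta$, and note that $\sum_\eta\theta(\eta)H(\eta)\le\En(\theta,x)$.

For the upper bound, take $(\theta,x')$ from Proposition~\ref{prop:main}. By Markov's inequality, the leaves with $x'(o,\xi]\le t/(1-\eps)^3$ have mass at least $\eps$. Conditioning $\theta$ on these leaves multiplies the energy by at most $\eps^{-2}$.
\end{proof}

\section{Explosion in infinite trees}\label{sec:explosion}

We first show that the balanced allowance competes with every other allowance. In practice this is also the way to prove that the series in Theorem~\ref{thm:sym} converges: it is enough to guess one good sequence $y$.

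\begin{lemma}\label{lem:compete}
In the setting of Definition~\ref{def:bal}, every allowance $y$ satisfies, for each $N$,
\[
\sum_{n=1}^Nx_n\le\sum_{n=1}^N\Bigl(y_n+\frac{\sigma_n}{\pi_n(y)}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $r_n=\sigma_n/\pi_n(y)$, which we may assume finite. Let $X_n$ and $Y_n$ be the partial sums of $x$ and $y$, and let $D_n=\max_{0\le l\le n}(X_l-Y_l)$. Since $D_0=0$, it suffices to prove that $D_n\le D_{n-1}+r_n$.

Consider the trial value
\[
u=r_n+y_n+D_{n-1}-(X_{n-1}-Y_{n-1})\ \ge\ r_n .
\]
For every $l<n$ we have $X_{n-1}+u-Y_n\ge D_{n-1}\ge X_l-Y_l$. In other words, each terminal sum of $(x_1,\dots,x_{n-1},u)$ is at least the corresponding terminal sum of $(y_1,\dots,y_n)$. Hence $\Pr(Z_{n-1}+w_n\le u)\ge\pi_n(y)$, and
\[
u\,\Pr(Z_{n-1}+w_n\le u)\ge r_n\pi_n(y)=\sigma_n .
\]
By minimality $x_n\le u$, which says that $X_n-Y_n\le D_{n-1}+r_n$.
\end{proof}

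The number $\sigma_n(\xi)$ is the probability that a path with law $\theta$ meets $\xi$ last at $\xi_n$. Averaging Lemma~\ref{lem:compete} over $\xi$ therefore gives, on finite and infinite trees alike,
\begin{equation}\label{eq:average}
\int s_\theta\,d\theta\le\Co(\theta,y)+\En(\theta,y)\qquad\text{for every allowance }y.
\end{equation}

\begin{proposition}\label{prop:limit}
If $T$ is explosive, there are a flow $\theta$ and an allowance $y$ of finite cost and finite energy. For $T=T_f$, the flow is uniform and $y$ depends only on the generation.
\end{proposition}

\begin{proof}
Choose $t$ such that $\Pr(m_n(T)\le t)\ge1/2$ for all $n$. Proposition~\ref{prop:main} with $\eps=1/2$ gives pairs $(\theta^n,y^n)$ on $T^{(n)}$ with cost at most $4t$ and energy at most $2^{11}$. Pass to a subsequence along which $\theta^n(v)\to\theta(v)$ and $y^n_v\to y_v\in[0,\infty]$ for every $v$. By local finiteness, $\theta$ is a flow on $T$. By Fatou's lemma, $\Co(\theta,y)\le4t$. In particular $y_v<\infty$ when $\theta(v)>0$, and we redefine $y$ to be $0$ elsewhere.

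The event $\{Z_v=0\}$ is defined by weak inequalities, so $\limsup_n\pi_{y^n}(v)\le\pi_y(v)$. Thus $\kappa_y(v)\le\liminf_n\kappa_{y^n}(v)$. Since $\kappa$ is monotone along paths, we get for every $N$
\[
\sum_{|u|=|v|=N}\theta(u)\theta(v)\kappa_y(u\wedge v)\le\liminf_n\En(\theta^n,y^n)\le2^{11}.
\]
Now let $N\to\infty$. Symmetry is preserved in the limit.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sym} and~\ref{thm:gen}]
Suppose that $T$ is explosive, and take $(\theta,y)$ from Proposition~\ref{prop:limit}. By \eqref{eq:average}, $s_\theta$ is finite almost everywhere. If $\theta$ has no atoms, then (ii) holds. This covers $T_f$, where $\theta$ is uniform and $s_\theta$ is the series in Theorem~\ref{thm:sym}. If $\theta$ has an atom at a ray $\xi$, then $y$ is summable along $\xi$ and $\pi_y$ is bounded below along $\xi$. So $\xi$ has finite weight with positive probability, and (i) holds by the zero-one law.

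Conversely, (i) clearly implies explosion. Assume (ii), and choose $t\ge1$ such that $B=\{s_\theta\le t\}$ has positive measure. Fix $N\ge1$. For $\xi\in B$, let $(x_n)$ be its balanced allowance. As $\theta$ has no atoms,
\begin{equation}\label{eq:tail}
\theta(\xi_N)=\sum_{n\ge N}\sigma_n(\xi)\le\sum_{n\ge N}x_n\pi_n\le t\,\sup_{n\ge N}\pi_n .
\end{equation}
So there is an index $n=n(\xi)\ge N$ with $\theta(\xi_n)\le2t\,\pi_n$.

The minimal elements of $\{\xi_{n(\xi)}:\xi\in B\}$ are pairwise incomparable, and every ray of $B$ passes through one of them. Choose a finite set $U$ of them with total mass at least $\theta(B)/2$. Give each $\eta\in U$ the balanced allowance of some $\xi\in B$ with $\xi_{n(\xi)}=\eta$. In the notation of Lemma~\ref{lem:second}, $H(\eta)\le1+t+2t$. Therefore
\[
\Pr(m_N(T)\le t)\ge\frac{\theta(B)}{2(1+3t)} .
\]
This bound does not depend on $N$, so $T$ is explosive.
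\end{proof}

\section{A strong law for transit times}\label{sec:growth}

Proposition~\ref{prop:main} shows that $m(T)$ is rarely much smaller than predicted. Lemma~\ref{lem:second} shows that it is as small as predicted with polynomially small probability. To close the gap we need a concentration inequality that does not involve the height of the tree.

\begin{proposition}\label{prop:conc}
Let $T$ be finite, with $\E w_v^2\le b\,\E w_v<\infty$ for all $v$. Let $t\ge0$ and $D>0$, and put $t'=t+D+b$. Then
\[
\Pr\bigl(m(T)>t'+D\bigr)\le\frac{bt'}{D^2}+\frac{\exp(-D^2/2bt')}{\Pr(m(T)\le t)} .
\]
\end{proposition}

\begin{proof}
Note that $\E w_v\le b$. Let $\mu_v=\E w(o,v]$, and let $M_v$ be the least weight of a path from $v$ down to a leaf. Call $v$ \emph{good} if $\mu_v+M_v\le t'$. This depends only on the weights below $v$. Let $g$ be the probability that a good vertex exists.

List the vertices so that each comes after all its descendants. The event that $v$ is the first good vertex is independent of $w(o,v]$. If this event can occur, then $\mu_v\le t'$, and $w(o,v]$ has variance at most $bt'$. Also $m(T)\le w(o,v]+M_v$. Chebyshev's inequality now gives
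\[
\Pr(m(T)>t'+D)\le1-g+bt'/D^2 .
\]
It remains to prove that
\begin{equation}\label{eq:goal}
(1-g)\,\Pr(m(T)\le t)\le\exp(-D^2/2bt').
\end{equation}
We may assume $g<1$. Then no leaf is good, because for a leaf goodness is deterministic.

From each vertex step to a child $c$ that minimises $w_c+M_c$, breaking ties in a fixed order. This defines an optimal path $\gamma_v$ from each $v$ to a leaf. Call $v$ \emph{fresh} if it is the only good vertex of $\gamma_v$, and let $W$ be the number of fresh vertices.

If $u<v$ are both fresh, then $\gamma_u$ avoids $v$. So the paths $\gamma_v$ of the fresh vertices are edge-disjoint. The weights on any one of them guarantee that a good vertex exists. The van den Berg--Kesten inequality~\cite{BK} states that the probability that several events occur on disjoint sets of independent variables is at most the product of their probabilities; see~\cite{AGH} for real-valued variables. It gives $\Pr(W\ge k)\le g^k$, so $\E W\le1/(1-g)$.

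Suppose now that $m(T)\le t$. Then $o$ is good. Let $v$ be the last good vertex of $\gamma_o$, and let $c$ be the vertex after it. Then $v$ is fresh, and
\[
\mu_v+M_v\ge\mu_c-b+M_c>t+D .
\]
Hence $w(o,v]=m(T)-M_v<\mu_v-D$. For fixed $v$, this last event is independent of whether $v$ is fresh. The inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$ gives
\[
\E e^{-\lambda(w(o,v]-\mu_v)}\le e^{\lambda^2b\mu_v/2}\qquad(\lambda\ge0).
\]
So if $\mu_v\le t'$, then $\Pr(w(o,v]<\mu_v-D)\le\exp(-D^2/2bt')$. Summing over $v$, we find that $\Pr(m(T)\le t)\le\E W\cdot\exp(-D^2/2bt')$. This proves \eqref{eq:goal}.
\end{proof}

Say that a number $\tau\ge0$ \emph{fits} the finite tree $T$ if
\begin{enumerate}[(a)]
\item $\Pr(m(T)\le\tau+1)\ge\frac12(\tau+2)^{-2}$, and
\item $\tau\le(1-\eps)^{-2}t+64\,\eps^{-4}/\Pr(m(T)\le t)$ for all $t\ge0$ and $\eps\in(0,1)$.
\end{enumerate}

\begin{lemma}\label{lem:fit}
In the setting of Proposition~\ref{prop:conc}, suppose that $\tau>0$ fits $T$, and let $\delta\in(0,1)$. Then
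\[
\Pr\bigl(|m(T)-\tau|>\delta\tau\bigr)\le C/\tau ,
\]
where $C$ depends only on $b$ and $\delta$.
\end{lemma}

\begin{proof}
Use (b) with $t=(1-\delta)\tau$ and $\eps=\delta/4$. Then $(1-\eps)^{-2}t\le(1-\delta/2)\tau$, and so $\Pr(m(T)\le t)\le2^{15}/(\delta^5\tau)$.

For the other tail we may take $\tau$ large. Use Proposition~\ref{prop:conc} with $t=\tau+1$ and $D=\delta\tau/3$, so that $t'+D\le(1+\delta)\tau$. The first term in its bound is $O(1/\tau)$. By (a), the second is exponentially small in $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
We check that each of the three proposed numbers fits $T^{(n)}$.

For $\tau_n$, property (b) follows from Proposition~\ref{prop:main} and \eqref{eq:average}. For (a), choose $\theta$ with $\int s_\theta\,d\theta\le\tau_n+\frac12$. By Markov's inequality, the set $U$ of leaves with $s_\theta\le\tau_n+1$ has mass at least $1/(2\tau_n+2)$. With the balanced allowances we have $H\le\tau_n+2$ on $U$, and Lemma~\ref{lem:second} gives (a).

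For $T_f$ the flow in Proposition~\ref{prop:main} is uniform, so $s_n$ satisfies (b). Lemma~\ref{lem:second} gives $\Pr(m_n\le s_n)\ge1/(1+s_n)$, which implies (a).

Finally let $f\ge2$, and let $X_n$ be the $n$th partial sum of the series in Theorem~\ref{thm:sym}. The sums $X_n$ and $s_n$ differ only in their last terms, which are defined using $1/F(n)-1/F(n+1)$ and $1/F(n)$ respectively. So $X_n\le s_n$, and (b) holds. Since $1/F(n)\le2\sigma_n\le2x_n\pi_n$, Lemma~\ref{lem:second} gives $\Pr(m_n\le X_n)\ge1/(1+2X_n)$, and (a) holds.

Now let $\tau_n$ be any numbers that fit $T^{(n)}$. They tend to infinity, for otherwise (a) would make $T$ explosive. Let $t_n$ be the least median of $m_n$, which is non-decreasing in $n$. By Lemma~\ref{lem:fit}, $t_n/\tau_n\to1$, and for each $\delta\in(0,1)$ we have
\[
\Pr(|m_n-t_n|>\delta t_n)=O(1/t_n).
\]
Apply the Borel--Cantelli lemma at the endpoints of the finite intervals
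\[
\{n:(1+\delta)^k\le t_n<(1+\delta)^{k+1}\},\qquad k\ge0 .
\]
As $m_n$ is monotone, almost surely $(1-\delta)/(1+\delta)\le m_n/t_n\le(1+\delta)^2$ for all large $n$. Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\section{Closed forms of the test}\label{sec:closed}

In this section the weights are i.i.d., and $\varphi(\lambda)=\E e^{-\lambda w}$. The letter $C$ denotes constants that may change from line to line. Summation by parts shows that
\begin{equation}\label{eq:abel}
Z_n=0\quad\Longrightarrow\quad\sum_{i=1}^n\lambda_i(w_i-x_i)\le0\qquad\text{whenever }0\le\lambda_1\le\dots\le\lambda_n .
\end{equation}
Consequently $\pi_n\le\prod_{i\le n}e^{\lambda_ix_i}\varphi(\lambda_i)$ for all such $\lambda_i$.

\subsection{Proof of Theorem~\ref{thm:controlled}}
Along an atom of $\theta$ we have $\tilde f_\xi\equiv1$, and the series diverges. So, by Theorems~\ref{thm:sym} and~\ref{thm:gen}, it suffices to prove the following. Let $F$ be non-decreasing and unbounded with $F(0)=1$, let $x$ be the balanced allowance for $\sigma_n=1/F(n)-1/F(n+1)$, and let $a_n=G^{-1}(1/\tilde f(n))$. Then $\sum x_n<\infty$ if and only if $\sum a_n<\infty$. Our argument adapts the summation by parts used in~\cite{PP,ADGO}.

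The hypothesis on $G$ implies that $G(0)=0$. It also gives exponents $\alpha,\alpha'>0$ such that
\begin{equation}\label{eq:poly}
G(su)\le C\,(s^\alpha+s^{\alpha'})\,G(u)\qquad\text{for all $s>0$ and all small }u.
\end{equation}

Suppose that $\sum a_n<\infty$. For a suitable constant $L$, the allowance $y_n=La_n$ satisfies $G(y_n)\ge2/\tilde f(n)$ for all large $n$. Therefore
\[
\pi_n(y)\ge\prod_{i\le n}G(y_i)\ge\frac{2^n}{C\tilde F(n)}\ge\frac{2^n}{CF(n)} .
\]
Lemma~\ref{lem:compete} now gives $\sum x_n<\infty$.

Suppose instead that $X=\sum x_n<\infty$. Then $\pi_n\le e^{\lambda X}\varphi(\lambda)^n$ for every $\lambda$, and $\varphi(\lambda)\to0$ as $\lambda\to\infty$. As in \eqref{eq:tail}, $1/F(N)\le X\sup_{n\ge N}\pi_n$. So $F$ grows faster than any exponential. It follows that $\tilde f(n)\to\infty$, that there are infinitely many \emph{contact points} $n$ with $\tilde F(n)=F(n)$, and that $a_i$ is constant between consecutive contact points. At a large contact point we have $F(n+1)\ge2F(n)$, whence
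\[
\frac1{2F(n)}\le\sigma_n\le x_n\pi_n\le\pi_n .
\]

For large $i$ we have $G(a_i)\le CG(a_i/c)\le C/\tilde f(i)$. Also $\varphi(\lambda)=\int_0^\infty e^{-s}G(s/\lambda)\,ds$. By \eqref{eq:poly}, we can therefore choose $L$ so that $\varphi(L/a_i)\le1/(e\tilde f(i))$ for all large $i$. Taking $\lambda_i=L/a_i$ in \eqref{eq:abel}, we find that
\[
\sum_{i\le n}\Bigl(\frac{Lx_i}{a_i}-1\Bigr)\ge-C\qquad\text{at every contact point }n.
\]
The sequence $a_i$ is non-increasing and changes only at contact points. Summation by parts gives $\sum_{i\le n}(Lx_i-a_i)\ge-Ca_1$ at these points. Hence $\sum a_i<\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:critical}}
We start with a bound that will also be used for Theorem~\ref{thm:loglog}. Let $\theta$ be the uniform flow on $T_f$, or on $T_f^{(n)}$ with $n\ge N$, and let $x$ depend only on the generation. Two independent paths with law $\theta$ meet last in a generation $D$ with $\Pr(D\ge i)=1/F(i)$. So $\E\,p^{-\min(D,N)}=1+(1-p)R(N)$. Since $\kappa_x$ is monotone,
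\begin{equation}\label{eq:gain}
\En(\theta,x)\,\max_{0\le i\le N}\frac{\pi_i}{p^i}\ \ge\ 1+(1-p)R(N).
\end{equation}

Put $g_k=G^{-1}(p+1/h(k))$. This sequence is positive and non-increasing, and
\[
\Pr(0<w<g_k)\le1/h(k).
\]
If $g_k<1$, then also $\Pr(0<w\le g_k)\ge1/h(k)$. Fix $d\ge1$ such that $R(n)\le n^d$ for large $n$. The definition of $h$ gives, for large $k$,
\[
R(h(k+1))\ge h(k),\qquad R(h(k+1)-1)\le h(k)^{2d}.
\]

\emph{Sufficiency.} Suppose that $\sum g_k<\infty$, and fix an integer $L>4d$. Let $y_{h(k)}=Lg_{k-1}$ for $k\ge1$, and let $y$ vanish elsewhere. Take $k$ large and $n\ge h(k)$. The backlog at $n$ is zero if exactly $L$ of the edges in $(h(k-1),h(k)]$ have weights in $(0,g_{k-1}]$, and all the other weights up to $n$ vanish. Since $h(k-1)\le h(k)^{1/2}$,
\[
\pi_n(y)\ge p^n\binom{h(k)-h(k-1)}L h(k-1)^{-L}\ge\frac{p^nh(k)^{L/2}}C .
\]
Hence the sum of $\sigma_n/\pi_n(y)$ over $h(k)\le n<h(k+1)$ is at most $Ch(k)^{2d-L/2}$. This is summable in $k$, and $\pi_n(y)\ge p^n>0$ for all $n$. By Lemma~\ref{lem:compete} and Theorem~\ref{thm:sym}, the tree is explosive.

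\emph{Necessity.} Suppose that $T_f$ is explosive, and let $y$ be the summable allowance of finite energy given by Proposition~\ref{prop:limit}. Call $(h(j-1),h(j)]$ the $j$th stage, with $h(-1)=0$, and let $Y_j$ be the sum of $y$ over this stage. We claim that, for large $k$,
\begin{equation}\label{eq:claim}
g_{k+2}\le4\sum_{j\le k+1}2^{j-k}\,Y_j .
\end{equation}
Summing \eqref{eq:claim} over $k$ will give $\sum g_k<\infty$.

We may assume that $Y_{k+1}<g_{k+2}$. By \eqref{eq:gain}, there is an $n\le h(k+1)$ with $\pi_n(y)\ge p^nh(k)/C$. Put $\Lambda_j=2\log h(j)/g_{j+1}$. This is non-decreasing in $j$, and
\[
\varphi(\Lambda_j)\le p+\Pr(0<w<g_{j+1})+e^{-\Lambda_jg_{j+1}}\le p+2h(j)^{-2}.
\]
Use \eqref{eq:abel} with $\lambda_i=\Lambda_{\min(j,k)}$ on stage $j$. On the event $\{Z_n=0\}$, each weight of stage $k+1$ up to $n$ is at most $Y_{k+1}$, and $\Pr(w\le Y_{k+1})\le p+h(k+1)^{-2}$. Stage $j$ has at most $h(j)$ edges, and $\sum_j1/h(j)<\infty$. Therefore
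\[
\frac{\pi_n(y)}{p^n}\le C\exp\Bigl(\sum_{j\le k}\Lambda_jY_j+\Lambda_kY_{k+1}\Bigr)\le C\exp\Bigl(\frac{2\log h(k)}{g_{k+1}}\sum_{j\le k+1}2^{j-k}Y_j\Bigr),
\]
where we used $\log h(j)\le2^{j-k}\log h(k)$ for $j\le k$. Comparing this with the lower bound $h(k)/C$, we see that the last sum is at least $g_{k+1}/4$ when $k$ is large. This proves \eqref{eq:claim}. \qed

\subsection{Proof of Theorem~\ref{thm:loglog}}
Here $R(N)\asymp N^{1-a}$ and $\beta=1+1/(1-a)$.

\emph{Lower bound.} Let $t_n$ be the least median of $m_n$, and fix $\eps\in(0,1)$. Proposition~\ref{prop:main} gives an allowance $x_1,\dots,x_n$ with partial sums $X_i$, such that $X_n\le t_n/(1-\eps)^2$ and the energy is at most $128\eps^{-4}$. Let $k^*=\lfloor X_n\rfloor$. For $1\le j\le k^*$ let $n_j$ be the first $i$ with $X_i\ge j$, and put $n_{k^*+1}=n+1$.

Take $0\le k\le k^*$ and $i<n_{k+1}$, so that $X_i<k+1$. If $Z_i=0$, then the ones among $w_1,\dots,w_i$ occupy positions $l_1<\dots<l_r$ with $r\le k$. Moreover $r-j+1\le X_i-X_{l_j-1}$ for each $j$, which forces $l_j\le n_{k-r+j}$. Counting these configurations gives
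\[
\pi_i/p^i\le(k+1)\,p^{-k}\,n_1\cdots n_k .
\]
Write $S_k=\log(n_1\cdots n_k)$. By \eqref{eq:gain} with $N=n_{k+1}-1$,
\[
(1-a)\log n_{k+1}\le S_k+C(k+1),
\]
where $C$ does not depend on $n$ or $k$. Thus $S_{k+1}\le\beta S_k+C(k+1)$, and so $\log n\le S_{k^*+1}\le C\beta^{k^*}$. As $\eps$ is arbitrary,
\[
\liminf_n\frac{t_n}{\log\log n}\ge\frac1{\log\beta}.
\]
In particular the tree is not explosive. By Theorem~\ref{thm:lln}, $m_n/s_n\to1$ almost surely, and hence $s_n/t_n\to1$.

\emph{Upper bound.} Fix $\alpha\in(1,\beta)$ and let $n_j=\lceil\exp(\alpha^j)\rceil$. Choose $j_0$ so that $n_j\ge2n_{j-1}$ for $j>j_0$. Let $y=1$ at each $n_j$ with $j>j_0$, and let $y$ vanish elsewhere. For $n_k\le i<n_{k+1}$, the backlog at $i$ is zero if each interval $(n_{j-1},n_j]$ with $j_0<j\le k$ contains exactly one weight $1$, and all the other weights up to $i$ vanish. Hence
\[
\log\frac{\pi_i(y)}{p^i}\ge\sum_{j_0<j\le k}\log\frac{(1-p)n_j}2\ge\frac{\alpha^{k+1}}{\alpha-1}-Ck .
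\]
On the other hand, $\log R(n_{k+1})\le(1-a)\alpha^{k+1}+C$. Since $1/(\alpha-1)>1-a$, it follows that
\[
\sum_i\frac1{F(i)\pi_i(y)}<\infty .
\]
Lemma~\ref{lem:compete} now gives $s_n\le\log\log n/\log\alpha+C$. Letting $\alpha\uparrow\beta$ completes the proof. \qed

\end{document}
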